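# Breaking indecision with cofactors and cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Which patterns of values appear when a group of identical agents stops being indifferent among identical options? Franci, Golubitsky, Stewart, Bizyaeva, and Leonard answered this question with a synchrony-breaking branching lemma for homogeneous networks and a classification of the axial dissensus patterns to which it applies. We give short, self-contained proofs of both. First, we use Cramer's rule to turn the singular equilibrium equations into a regular system. One application of the Implicit Function Theorem then gives existence and uniqueness of the branch. Second, we view the colors of a balanced pattern as the edges of a bipartite graph. The pattern is axial exactly when this graph has one cycle, and that cycle displays the values assigned by the agents.

## 1. Motivation

Groups often have to choose among alternatives of equal merit. A honeybee swarm with two equally good nest sites is a familiar example [10, Seeley *et al.*]. In [4, Franci *et al.*] such a choice is modeled as a bifurcation from a fully synchronous equilibrium of an *influence network*, whose nodes record the value of each option to each agent.

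The central result of [4] comes in two parts. The Synchrony-Breaking Branching Lemma [4, Theorem 8.2] attaches a unique branch of equilibria to every 'axial' balanced coloring. The classification [4, Theorem 9.2] lists these colorings for dissensus bifurcations. Together they yield 'exotic' branches, which the Equivariant Branching Lemma of [2, Cicogna] and [12, Vanderbauwhede] does not detect.

Versions of the branching lemma appear in [5, Golubitsky and Lauterbach], [6, Golubitsky and Stewart], and [11, Soares]. The proof in [4] constructs the trivial branch, performs a Liapunov–Schmidt reduction, quotes properties of the reduced map, and solves the reduced equation. The shortest proof we know of is in [9, Neuberger *et al.*]. It constructs the trivial branch, moves it to the origin, and invokes the bifurcation theorem of [3, Crandall and Rabinowitz]. The work then lies in that theorem, whose proof requires a rescaling, a further use of the Implicit Function Theorem, and a separate estimate for uniqueness.

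The classification in [4] rests on a theorem about tilings by Latin rectangles, for whose proof it refers to [6]. It continues by counting independent equations, solving an inequality in integers, and computing the values.

Here we ask whether these intermediate steps can be removed. For the branching lemma we write down a regular system *equivalent* to the equations for a nonsynchronous equilibrium. No trivial branch, reduction, or uniqueness estimate is needed. For the classification we read both the patterns and their values from one graph.

The ingredients are classical: Hadamard's lemma, cofactors as null vectors, and Kirchhoff's cycle space [1, Biggs]. Our nondegeneracy condition is that of [3] in determinant form, and the use of the admissible map $\lambda x$ to obtain genericity comes from [4]. The vertices of our graph correspond to the bands of the tiling in [4, 6], and its cycle rank is the dimension counted in [4]. What we contribute is the two arguments, which we have not seen elsewhere.

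Section 2 fixes the setting. Section 3 proves the branching lemma and explains how its hypothesis must be read. Section 4 classifies the dissensus patterns, and Section 5 treats consensus and deadlock.

## 2. Influence networks

### 2.1. Admissible maps and balanced colorings

A finite network is *homogeneous* if its nodes are identical and all receive the same number of arrows of each type. Node spaces are one-dimensional. A family $f(x,\lambda)$ is *admissible* if every component is the same smooth function of the node's own value, its input values, and $\lambda\in\mathbb R$. This function must be invariant under permutations of inputs of the same arrow type.

A coloring $\bowtie$ of the nodes is *balanced* if nodes of the same color receive equally many inputs of each color along each arrow type [7, Golubitsky *et al.*]. Its *synchrony subspace* $\Delta_{\bowtie}$ consists of the states that are constant on each color. At such a state, nodes of the same color evaluate the same function at the same arguments, up to a permitted permutation. Hence $f(\cdot,\lambda)$ maps $\Delta_{\bowtie}$ into itself. In particular it preserves the fully synchronous subspace $\Delta=\mathbb R\mathbf 1$, where $\mathbf 1=(1,\dots,1)$.

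### 2.2. Arrow types

The influence network $\mathcal N_{mn}$, with $m,n\ge2$, has an $m\times n$ array of nodes. The entry $z_{ij}$ is the value of option $j$ to agent $i$. A node receives *row arrows* from the rest of its row, *column arrows* from the rest of its column, and *diagonal arrows* from all remaining nodes.

In a colored array, the *type* of a row or column is the multiset of its colors. For a node of given color, the colors of its row inputs determine the type of its row, and conversely. The same holds for columns. The colors of the diagonal inputs are whatever is left over. Thus the definition of balance says:

> **(B)** A coloring of $\mathcal N_{mn}$ is balanced if and only if, for each color, all rows containing it have one type and all columns containing it have one type.

### 2.3. The linearization

At a fully synchronous state, the Jacobian of an admissible map for $\mathcal N_{mn}$ is a linear combination of the identity and the operators that average over rows, over columns, and over the whole array. It is therefore symmetric, and it acts as a scalar on each summand of
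$$\mathbb R^{mn}=\Delta\oplus V_{\rm c}\oplus V_{\rm dl}\oplus V_{\rm d}.$$
The *consensus* space $V_{\rm c}$ consists of arrays with equal rows of sum zero. The *deadlock* space $V_{\rm dl}$ consists of arrays with equal columns of sum zero. The *dissensus* space $V_{\rm d}$ consists of arrays whose row sums and column sums all vanish.

## 3. Axial balanced colorings for homogeneous networks

Let $f$ be admissible for any homogeneous network, and suppose $f(x_0,\lambda_0)=0$ with $x_0\in\Delta$. Let $J$ be the Jacobian at this point. The *critical eigenspace* $K$ is the generalized kernel of $J$. It equals $\ker J$ when $J$ is diagonalizable, as it is for every influence network. See Remark 3.4 for other networks.

**Definition 3.1.** A balanced coloring $\bowtie$ is *axial relative to* $K$ if
$$K\cap\Delta=\{0\},\qquad \dim(K\cap\Delta_{\bowtie})=1.$$

A property is *generic* if it holds on an open dense set of the admissible families with the given $x_0,\lambda_0,J$. We use the $C^2$ topology on a compact neighborhood of $(x_0,\lambda_0)$.

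### 3.1. The synchrony-breaking branching lemma

**Theorem 3.2.** *Let $\bowtie$ be axial, and let $v$ span $K\cap\Delta_{\bowtie}$. Generically, a unique branch of equilibria with synchrony $\bowtie$ bifurcates from $(x_0,\lambda_0)$. More precisely, there is a smooth curve $(x(t),\lambda(t))$, equal to $(x_0,\lambda_0)$ at $t=0$, such that:*

*(a) Near $(x_0,\lambda_0)$, the equilibria in $\Delta_{\bowtie}\setminus\Delta$ are exactly the points of the curve with $t\neq0$.*

*(b) $x(t)=y(t)\mathbf 1+tv+O(t^2)$ for a scalar function $y$.*

*(c) For small $t\ne0$, the point $x(t)$ lies in the synchrony subspace of a coarser balanced coloring if and only if $v$ does.*

**Proof.** Translate so that $(x_0,\lambda_0)=(0,0)$, and number the colors $0,\dots,d$. As coordinates on $\Delta_{\bowtie}$ take the value $y$ of color $0$ and the vector $\xi\in\mathbb R^d$ of differences between the other values and $y$. Then $\Delta=\{\xi=0\}$.

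Write the restriction of $f$ in these coordinates as $(g,h)$. Since $f$ preserves $\Delta$, we have $h(y,0,\lambda)=0$. Therefore
$$h=A\xi,\qquad A(y,\xi,\lambda)=\int_0^1 h_\xi(y,u\xi,\lambda)\,du,$$
where $A$ is a smooth $d\times d$ matrix. At the origin,
$$J|_{\Delta_{\bowtie}}=\begin{bmatrix}g_y&g_\xi\\0&A_0\end{bmatrix},\qquad A_0=A(0,0,0).$$
So axiality says that $g_y\ne0$ and that $0$ is a simple eigenvalue of $A_0$.

*Existence and uniqueness.* Put $D=\det A$. Since $A_0$ has rank $d-1$, some column $e=e(y,\xi,\lambda)$ of the adjugate of $A$ is nonzero at the origin, and hence nearby. (If $d=1$, then $e=1$.) Where $e\ne0$, the rank of $A$ is at least $d-1$. By Cramer's rule $A\operatorname{adj}A=DI$, so $\ker A=\mathbb Re$ when $D=0$. Of course $\ker A=\{0\}$ when $D\neq0$.

Thus a point near the origin is a nonsynchronous equilibrium if and only if
$$g=0,\qquad D=0,\qquad \xi-te=0 \tag{3.1}$$
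for some $t\ne0$. This $t$ is automatically small, because $|t|=|\xi|/|e|$.

At $t=0$ the origin solves (3.1). The Jacobian there with respect to $(y,\lambda,\xi)$ is
$$\begin{bmatrix}g_y&g_\lambda&g_\xi\\ D_y&D_\lambda&D_\xi\\0&0&I\end{bmatrix},\qquad\text{with determinant}\quad \tau=g_yD_\lambda-g_\lambda D_y .$$
If $\tau\neq0$, the Implicit Function Theorem shows that the small solutions of (3.1) form one smooth curve parametrized by $t$. This is (a).

*Genericity.* The number $\tau$ is a polynomial in the first and second derivatives of $f$ at the origin, so $\tau\ne0$ is an open condition. Replace $f$ by the admissible family $f+\varepsilon\lambda x$. This leaves $J,g_y,g_\lambda,D_y$ unchanged at the origin and replaces $A$ by $A+\varepsilon\lambda I$. Hence $\tau$ becomes
$$\tau+\varepsilon\, g_y\,p'(0),\qquad\text{where } p(\mu)=\det(A_0+\mu I).$$
The eigenvalue $0$ is simple, so $p'(0)\ne0$. The new value of $\tau$ is therefore nonzero for all but one $\varepsilon$. There are finitely many colorings, so we may assume $\tau\ne0$ for all the axial ones at once.

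*The pattern.* The $\xi$-component of $v$ spans $\ker A_0$. After multiplying $e$ by a constant, we may take this component to be $e(0,0,0)$. Then $\xi=te$ gives (b).

Let $W\subseteq\Delta_{\bowtie}$ be the subspace of a coarser balanced coloring. If $v\notin W$, then (b) and $\mathbf 1\in W$ show that $x(t)\notin W$ for small $t\neq0$. If $v\in W$, then the coarser coloring is also axial. Its branch is a regular curve through the origin that is contained in ours by (a), so the two coincide near the origin. This is (c). ∎

**Remark 3.3.** Since $g_y\ne0$, the synchronous equilibria form a curve parametrized by $\lambda$, although the proof does not use this. The derivative of $D$ along that curve at the bifurcation point is $\tau/g_y$. So $\tau\ne0$ is the usual condition that the critical eigenvalue crosses zero with nonzero speed.

As in [4, Remark 8.3] and [11], 'with synchrony $\bowtie$' means 'contained in $\Delta_{\bowtie}$'. Part (c) determines when no coarser balanced coloring describes the branch.

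**Remark 3.4.** In [4], $K$ is introduced as the kernel of $J$, and the proof takes $0$ to be a simple eigenvalue on $\Delta_{\bowtie}$. Our definition of $K$ makes that step valid. Our proof needs only the ordinary kernel when $\tau\ne0$, but the generic statement is false for the ordinary kernel.

To see this, take the feed-forward chain of [8, Leite and Golubitsky], with components
$$F(x_1,x_1,\lambda),\qquad F(x_2,x_1,\lambda),\qquad F(x_3,x_2,\lambda).$$
Normalize the synchronous branch so that $F(0,0,\lambda)=0$. Suppose that $F(u,w,\lambda)$ has $F_u=0$ at the origin and satisfies the open condition $F_wF_{uu}F_{u\lambda}\neq0$ there. Then $\ker J=\mathbb R(0,0,1)$, so the coloring with three colors would be axial.

However, $F(u,0,\lambda)=0$ has a solution $u=\varphi(\lambda)$ with $\varphi(0)=0$ and $\varphi'(0)\ne0$. This gives a branch $(0,0,\varphi(\lambda))$. Because $F_w\varphi'(0)\ne0$, the equation $F(x_3,\varphi(\lambda),\lambda)=0$ can be solved for $\lambda$ in terms of $x_3$. This gives a second branch $(0,\varphi(\lambda),x_3)$, so uniqueness fails.

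## 4. Dissensus bifurcations

We now return to $\mathcal N_{mn}$ and take $K=V_{\rm d}$. The condition $K\cap\Delta=\{0\}$ is automatic. For $z\in\Delta_{\bowtie}$, write $z_c$ for the value on color $c$ and $|c|$ for the number of nodes of that color.

**Definition 4.1.** A colored array is a *Latin rectangle*, in the sense of [4], if all its rows have one type and all its columns have one type.

**Theorem 4.2.** *A coloring of $\mathcal N_{mn}$ is axial relative to $V_{\rm d}$ if and only if, after rows and columns are permuted, it has one of the following forms.*

*(a) $[\,B_0\ \ B_1\,]$, where $B_1$ is a Latin rectangle with exactly two colors $R,B$. The block $B_0$ may be empty, and each of its columns has a single color other than $R,B$. The color $R$ fills the same fraction $\rho\in(0,1)$ of every row and every column of $B_1$. The line $\Delta_{\bowtie}\cap V_{\rm d}$ is given by*
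$$z=0\ \text{ on }B_0,\qquad z_B=-\frac{\rho}{1-\rho}\,z_R. \tag{4.1}$$

*(b) The form (a) with rows and columns interchanged, and with the same values (4.1).*

*(c) $\begin{bmatrix}B_{11}&B_{12}\\B_{21}&B_{22}\end{bmatrix}$, where the blocks are nonempty, each has one color, and the four colors are distinct. If $B_{11}$ is $r\times s$, and $z_{ij}$ now denotes the value on $B_{ij}$, the line $\Delta_{\bowtie}\cap V_{\rm d}$ is given by*
$$z_{12}=-\frac{s}{n-s}z_{11},\qquad z_{21}=-\frac{r}{m-r}z_{11},\qquad z_{22}=\frac{s}{n-s}\,\frac{r}{m-r}z_{11}. \tag{4.2}$$

### 4.1. Proof of Theorem 4.2

Let $\bowtie$ be balanced. Form a bipartite multigraph $\Lambda$ whose vertices are the row types and the column types. Each color is an edge, joining the type of the rows that contain it to the type of the columns that contain it. This is well defined by (B). Every row meets every column, so *every row type is adjacent to every column type*.

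Given $z\in\Delta_{\bowtie}$, put the weight $|c|z_c$ on the edge $c$. The total weight at a row type is the sum of all entries in the rows of that type, and those rows have equal sums. The same is true for columns. Thus $\Delta_{\bowtie}\cap V_{\rm d}$ is isomorphic to the space $Z$ of edge weightings with total zero at every vertex.

This is the cycle space of $\Lambda$, where two parallel edges count as a cycle. We recall the argument. Each cycle has even length, so alternating weights $\pm1$ around it give an element of $Z$. Different cycles give elements that are not proportional. The support of a nonzero element of $Z$ has no vertex of degree one, so it contains a cycle. Hence $Z=0$ if there is no cycle. If there is just one, subtract a multiple of its alternating weighting from any element of $Z$ so as to clear one edge of the cycle. The result has no cycle in its support and is zero. We conclude:

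> **(C)** The coloring is axial if and only if $\Lambda$ has exactly one cycle. Its line is then spanned by the array with $z_c=\pm1/|c|$ alternately around the cycle and $z_c=0$ elsewhere.

Suppose first that there are at least two row types and at least two column types. Then $\Lambda$ contains a $4$-cycle. Any further vertex is adjacent to two vertices of this cycle and creates another. So does any further edge among its four vertices. Hence $\Lambda$ has one cycle exactly when it is that $4$-cycle, which is form (c). By (C),
$$rs\,z_{11}=-r(n-s)\,z_{12}=(m-r)(n-s)\,z_{22}=-(m-r)s\,z_{21},$$
which is (4.2).

Suppose next that there is one row type. The only cycles are then pairs of parallel edges. So $\Lambda$ has one cycle exactly when one column type has two colors $R,B$ and every other column type has one. The columns of the first type make up $B_1$, and the others make up $B_0$. This is form (a). In each row and each column of $B_1$, the fraction of color $R$ equals the overall fraction $\rho=|R|/(|R|+|B|)$. By (C), $z$ vanishes on $B_0$ and $|R|z_R=-|B|z_B$, which is (4.1). The case of one column type gives (b) in the same way.

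Conversely, each listed form satisfies (B), and its graph is the one just described. It is therefore axial by (C). ∎

### 4.2. The bifurcating branches

By Theorem 3.2, at a generic dissensus bifurcation every coloring in Theorem 4.2 carries a unique branch. To first order, and up to a common shift of all values, the branch is given by (4.1) or (4.2).

Merging all colors of $B_0$ into one color $Y$ produces an axial coloring with the same line. By Theorem 3.2(c), the branch is unchanged. With this merger, which is also made in [4], Theorem 4.2 is the list in [4, Theorem 9.2]. Similarly, if $r=m/2$ and $s=n/2$ in form (c), diagonally opposite blocks can be merged, and the branch has form (a) with $B_0$ empty.

### 4.3. Orbital and exotic patterns

A coloring is *orbital* if its colors are the orbits of a subgroup of $\mathbf S_m\times\mathbf S_n$. A balanced coloring that is not orbital is *exotic*. For completeness we include the multiplicity argument of [4], in a form that applies to any number of rows.

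**Proposition 4.3.** *A two-color Latin rectangle in which two columns occur with different multiplicities is axial and exotic.*

**Proof.** It is axial by Theorem 4.2(a). If it were orbital, the subgroup would preserve the coloring and act transitively on the nodes of color $R$. Every column contains such a node, so the subgroup would act transitively on columns. Its elements send equal columns to equal columns, so all multiplicities would agree. ∎

For example, the $4\times6$ pattern
$$\begin{bmatrix}R&R&B&B&R&B\\R&R&B&B&B&R\\B&B&R&R&R&B\\B&B&R&R&B&R\end{bmatrix}$$
is exotic, since its first column occurs twice and its last occurs once. Its two colors have different values in (4.1), so the branch has exactly this pattern.

## 5. Consensus and deadlock bifurcations

Let $K=V_{\rm c}$ and $1\le k\le n-1$. Give $k$ columns one color and the other $n-k$ columns another. This coloring satisfies (B), and its synchrony subspace meets $V_{\rm c}$ in the line $kz_R+(n-k)z_B=0$. Theorem 3.2 therefore gives, generically, a unique branch on which all agents agree and the options split into clusters of sizes $k$ and $n-k$.

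Interchanging rows and columns gives the deadlock branches for $K=V_{\rm dl}$. These are the branches of [4, Section 7].
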